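\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Sop}{S_{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\Hop}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Blowup with nonnegative momentum]{Blowup with nonnegative momentum on the contactomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a compact manifold of dimension $2n+1$ with a contact form $\theta$ and an associated Riemannian metric. Each function $f$ on $M$ generates a contact vector field $u=\Sop f$, and the $H^1$ norm of $f$ defines a right-invariant metric on the group of contactomorphisms. Ebin and Preston~\cite{EP} showed that the geodesics of this metric are described by
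\begin{equation}\label{main}
m_t+u(m)+(n+2)\,m\,E(f)=0,\qquad m=f-\Delta f,
\end{equation}
where $E$ is the Reeb field. For $n=0$ this is the Camassa-Holm equation. Their main theorems say that \eqref{main} is locally well-posed for $m_0\in H^{s-1}(M)$, where $s>n+3/2$ is an integer, and that a solution persists as long as $\int\lVert E(f)\rVert_{L^\infty}\,dt$ is finite. The latter is an analogue of the Beale-Kato-Majda criterion~\cite{BKM}.

The momentum $m$ is a scalar, and its sign is constant along particle paths. On the circle this sign decides the fate of the solution. If $m_0\ge0$, then $\lVert f_x\rVert_{L^\infty}\le C\int m_0$ and the solution is global~\cite{CE}, while a change of sign leads to breakdown~\cite{McK}. Ebin and Preston conjectured~\cite[Section 2.3]{EP} that the sign has the same role in higher dimensions. A change of sign cannot by itself force breakdown there, since their Reeb-invariant solutions are global~\cite[Corollary 4.3]{EP}. The substance of the conjecture is therefore that $m_0\ge0$ always gives a global solution.

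The closest earlier work is that of Preston and Sarria~\cite{PS}, who found both global solutions and blowup among stream functions $f=zg(t,y)$ on the Heisenberg group. Those solutions have infinite energy, and their momentum $z(g-g_{yy})$ changes sign. For the EPDiff equation, a different generalization of Camassa-Holm, blowup was proved by Li, Yu, and Zhai~\cite{LYZ} and by Bauer, Preston, and Valletta~\cite{BPV}. The momentum is then a vector field, and the one-dimensional counterpart of their radial data is odd.

In this paper we sharpen the continuation criterion and disprove the conjecture. We first show (Theorem~\ref{criterion}) that on any $M$ only the negative part of $E(f)$ matters, and that mere divergence of its integral is not enough for breakdown. If the solution ends at time $T$, then
$$\int_0^t\lVert E(f)_-\rVert_{L^\infty}\,d\tau\ge\frac{2n+3}{(2n+1)(n+2)}\log\frac1{T-t}-C.$$

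The principal result is Theorem~\ref{blowup}. For every integer $K\ge1$ and all sufficiently large $n$, the round sphere $S^{2n+1}$ carries a \emph{nonnegative} initial momentum in $H^{n+K}\cap C^K$, smooth except at one point, whose solution blows up in finite time. These data lie in the well-posedness class of~\cite{EP}. The singularity forms at a single point, and $\lVert E(f)\rVert_{L^\infty}$ is comparable to $1/(T-t)$, so the logarithm above has the optimal order. It also follows that the Camassa-Holm a priori bound has no analogue in these dimensions, even for smooth, strictly positive momentum (Corollary~\ref{noapriori}). We do not settle the conjecture in low dimensions or for $C^\infty$ data.

The plan of the construction comes from the work of C\'ordoba, Mart\'inez-Zoroa, and Zheng~\cite{CMZ} on the Euler equations. One places infinitely many pieces at geometrically decreasing scales at the singular time, solves backward, and lets the outer pieces damp the inner ones. In~\cite{CMZ} the ratio $a$ of consecutive amplitudes is close to $1$. This makes self-interaction negligible and gives a small H\"older exponent, as in Elgindi's work~\cite{Elgindi}. To reach the Sobolev class of~\cite{EP} we take $a$ large, and then each piece undergoes a long nonlinear evolution of its own. We control that evolution by making the pieces thin annular layers and using the dimension as a large parameter. When $n$ is large the last term of \eqref{main} dominates the transport term, and a thin layer stays close to an explicit solution of a logistic equation.

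\section{Preliminaries}

\subsection{The geodesic equation}

Write $d=2n+1$. The metric is \emph{associated} if $\theta=\langle E,\cdot\rangle$ and $d\theta(u,v)=\langle u,\phi v\rangle$ for a tensor $\phi$ with $\phi^2=-1+E\otimes\theta$. In that case $\Sop f=fE-\phi\nabla f$. Given a solution of \eqref{main}, let $\eta$ be the flow of $u$, and let $\Lambda(t)=\int_0^tE(f)\circ\eta\,d\tau$. We use the following results of~\cite{EP}. In the numbering of the arXiv version they are Proposition 2.7, Theorem 3.1, Corollary 3.2, and Theorem 3.3.

\begin{theorem}[Ebin and Preston]\label{known}
Let $s>n+3/2$ be an integer, and let $m_0\in H^{s-1}(M)$.
\begin{enumerate}
\item Equation \eqref{main} has a unique maximal solution in $C([0,T);H^{s-1})$. The pair $(\eta,\Lambda)$ solves a smooth ordinary differential equation in $H^s$, with $m_0$ as a smooth parameter.
\item The norm $\lVert f\rVert_{H^1}$ is constant, and $m\circ\eta=m_0e^{-(n+2)\Lambda}$.
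\item If $T<\infty$, then $\int_0^T\lVert E(f)\rVert_{L^\infty}\,dt=\infty$.
\end{enumerate}
\end{theorem}

The last condition does not involve $s$, so smooth data remain smooth on $[0,T)$.

\subsection{Invariant solutions on the sphere}

Let $S^{2n+1}$ be the set of $(w_0,w)\in\mathbb{C}\times\mathbb{C}^n$ with $|w_0|^2+|w|^2=4$, and let $\theta=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$. With this radius the round metric is associated: $E=\frac i2(w_0,w)$, and $\phi$ is multiplication by $-i$ on the contact planes. Writing $w_0=\sqrt{4-|w|^2}\,e^{iz/2}$, we obtain coordinates $x=(z,w)\in\R\times\R^{2n}$ around the Reeb orbit $\{w=0\}$, which we call the axis. The coefficients of the metric do not depend on $z$, and they are Euclidean on the axis.

The action of $U(n)$ on $w$ preserves $\theta$ and the metric. By uniqueness, a solution that is initially radial in $w$ remains so.

\begin{proposition}\label{reduction}
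If $f$ and $\mu$ are radial in $w$, then $E(f)=f_z$ and
$$\Sop f(\mu)=\big(f-\tfrac12w\cdot\nabla_wf\big)\mu_z+\tfrac12f_z\,w\cdot\nabla_w\mu.$$
\end{proposition}

\begin{proof}
Put $\rho=|w|^2/2$, so that $E(z)=1$ and $E(\rho)=0$. The vector field $(0,iw)$ preserves $\theta$, and $\theta$ takes the value $\rho$ on it. Hence it equals $\Sop\rho=\rho E-\phi\nabla\rho$. It annihilates $z$, so $dz(\phi\nabla\rho)=\rho$. Since $\phi$ is skew, we get $\Sop f(z)=f-\rho f_\rho$ and $\Sop f(\rho)=\rho f_z$.
\end{proof}

Set $b=n+2$. It is convenient to work with the rescaled equation
\begin{equation}\label{scaled}
m_t+b^{-1}\Sop f(m)+mE(f)=0,\qquad m=f-\Delta f,
\end{equation}
which $f$ solves exactly when $f/b$ solves \eqref{main}. Complex conjugation $\kappa$ is an isometry with $\kappa^*\theta=-\theta$. Consequently, if $f$ solves \eqref{scaled} for $0<t\le1$, then
\begin{equation}\label{reverse}
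f^*(t)=b^{-1}f(1-t)\circ\kappa
\end{equation}
solves \eqref{main} for $0\le t<1$, and $E(f^*)(t)=-b^{-1}E(f)(1-t)\circ\kappa$.

\subsection{The potential of a thin layer}

We need estimates whose constants are independent of the dimension. Here $C$ and $c$ denote positive absolute constants, $C_n$ depends on $n$, and gradients are taken in the coordinates $x$.

Let $n\ge8$, $0<h\le1/16$, and $0<W\le Z$. Put $\Bx=[-2,2]\times[\frac12,3]$. By a \emph{layer} we mean a smooth function
\begin{equation}\label{layer}
\mu(z,w)=\frac{\alpha}{hZ}\,q(\xi,r),\qquad z=Z(1+h\xi),\quad |w|=\sqrt n\,Wr,
\end{equation}
where $\alpha>0$, $\supp q\subset\Bx$, $0\le q\le Q$, and $\int q\,d\xi\le3$ for all $r$. Its support lies in the ball $|x|\le4\sqrt nZ$, and $\int\mu\,dz=\alpha\int q\,d\xi$. We also define
$$\Hop q(\xi,r)=\frac12\int\sgn(\xi'-\xi)\,q(\xi',r)\,d\xi'.$$

\begin{lemma}\label{flat}
Let $F$ be the Euclidean Newtonian potential of a layer $\mu$, so that $-\Delta F=\mu$ in $\R^d$.
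\begin{enumerate}
\item[(i)] Everywhere, $Z^{-1}|F|+|\nabla F|\le CQ\alpha/h$.
\item[(ii)] For $z\le Z/4$ we have $0\le F_z\le3\alpha$ and
$$|F_{zz}|\le\frac{C\alpha}Z,\qquad|\nabla_wF|\le\frac{C\alpha|w|}{nZ},\qquad|\nabla_wF_z|\le\frac{C\alpha|w|}{nZ^2}.$$
\item[(iii)] If $Z\le\frac32W$, and $\int q\,d\xi\ge\frac14$ for $\frac54\le r\le\frac74$, then $F_z(0)\ge c\alpha$.
\item[(iv)] If $|w|\ge6\sqrt nW$, then $|\nabla F|\le2\alpha\big(6\sqrt nW/|w|\big)^{2n}$.
\item[(v)] If $\bar q$ is a $C^1$ function supported in $\Bx$, then for $(\xi,r)\in\Bx$,
$$|F_z-\alpha\Hop\bar q|\le2\alpha\lVert q-\bar q\rVert_{L^\infty}+C\alpha\lVert\bar q\rVert_{C^1}(hZ/W)^{1/2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The potential of the indicator function of a ball of radius $R$ is at most $R^2/(2d-4)$. Taking $R=4\sqrt nZ$ gives $F\le8Z^2\lVert\mu\rVert_{L^\infty}$. Now write $F=e^{Z^2\Delta}F+\int_0^{Z^2}e^{\tau\Delta}\mu\,d\tau$ and use $\lVert\nabla e^{\tau\Delta}g\rVert_{L^\infty}\le\tau^{-1/2}\lVert g\rVert_{L^\infty}$. This proves (i).

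For (iv), note that $|\nabla F|\le\lVert\mu\rVert_{L^1}|S^{2n}|^{-1}(|w|/2)^{-2n}$. We have $\lVert\mu\rVert_{L^1}\le3\alpha|B^{2n}|(3\sqrt nW)^{2n}$, and the unit ball and unit sphere satisfy $|B^{2n}|\le\frac12|S^{2n}|$.

For the remaining parts we use the Poisson kernel
$$P_\ell(w)=\frac{2}{|S^{2n}|}\,\frac{\ell}{(\ell^2+|w|^2)^{n+1/2}},$$
in terms of which
\begin{equation}\label{poisson}
F_z(z,\cdot)=\frac12\int\sgn(z'-z)\,P_{|z'-z|}*\mu(z',\cdot)\,dz'.
\end{equation}
Clearly $P_{\ell'}\le(\ell'/\ell)P_\ell$ for $\ell'\ge\ell$. Thus $\partial_\ell P_\ell\le P_\ell/\ell$, and since $\partial_\ell P_\ell$ has integral zero, $\lVert\partial_\ell P_\ell\rVert_{L^1}\le2/\ell$. The semigroup property then gives $\lVert\partial_\ell^2P_\ell\rVert_{L^1}\le16/\ell^2$.

Moreover $P_\ell$ is the density of $\ell Y/|Y_0|$, where $Y\in\R^{2n}$ and $Y_0\in\R$ are independent standard Gaussians. The variable $|Y|^2/n$ has mean $2$ and variance $4/n$, so it lies in $[1,4]$ with probability at least $\frac12$. Also $|Y_0|^{-1/2}$ is integrable. Hence
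\begin{equation}\label{moments}
\int|w|^{1/2}P_\ell\,dw\le C(\sqrt n\,\ell)^{1/2},\qquad
\int_{\frac54\le\frac{|w|}{\sqrt n}\le\frac74}P_\ell\,dw\ge c\quad\text{if }1\le\ell\le2.
\end{equation}

If $z\le Z/2$, the distances $z'-z$ in \eqref{poisson} lie between $\ell_\pm=Z(1\pm2h)-z$, and $\ell_+\le2\ell_-$. Therefore $\frac12P_{\ell_+}\le P_{z'-z}\le2P_{\ell_-}$. The upper bound gives $0\le F_z\le3\alpha$. The lower bound gives (iii) by \eqref{moments}, since $1\le\ell_+/W\le2$ at $z=0$.

For $z\le Z/4$ we have $F_z(z,\cdot)=P_{Z/2-z}*F_z(Z/2,\cdot)$, whence $|F_{zz}|\le C\alpha/Z$ and $|F_{zzz}|\le C\alpha/Z^2$. If $g$ is harmonic and radial in $w$, the divergence theorem on a ball in $\R^{2n}$ gives $|\nabla_wg|\le\frac{|w|}{2n}\sup_w|g_{zz}|$. Taking $g=F$ and $g=F_z$ finishes (ii).

Finally, replacing $q$ by $\bar q$ in \eqref{poisson} changes the right side by at most $2\alpha\lVert q-\bar q\rVert_{L^\infty}$. A shift of $w$ by $w'$ changes $r$ by at most $|w'|/(\sqrt nW)$, and so changes $\bar q$ by at most $C\lVert\bar q\rVert_{C^1}(|w'|/\sqrt nW)^{1/2}$. Since $|z'-z|\le4hZ$, the first bound in \eqref{moments} gives (v).
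\end{proof}

On the sphere there is a correction, which is small when the layer is small.

\begin{lemma}\label{curved}
There is $\delta_n\in(0,1)$ with the following properties. Let $\mu\ge0$ be supported in $\{|x|\le\delta_n,\ z>0\}$, and let $f=(1-\Delta)^{-1}\mu$ on $S^{2n+1}$. Then $f_z(0)\ge0$. If $\mu$ is a layer, then in $|x|\le\delta_n$ the difference $R=f-F$ satisfies
$$Z^{-1}|R|+|\nabla R|\le C_nZQ\alpha/h,\qquad\text{and}\qquad|\nabla^2R|\le C_nQ\alpha/h\ \text{ for }z\le Z/4.$$
\end{lemma}

\begin{proof}
The Green function $G$ of $1-\Delta$ is a positive function of the distance $\ell$. It is decreasing, as one sees by integrating $\Delta G=G$ over the complement of a ball. The distance from $(z,0)$ to $(z',w')$ satisfies
$$\cos\tfrac\ell2=\sqrt{1-|w'|^2/4}\,\cos\tfrac{z'-z}2,$$
and the first assertion follows.

Since $d$ is odd, $G$ is $\ell^{2-d}$ times a smooth function of $\ell$ near $0$, and its leading coefficient is the Euclidean one. Also $\ell^2$ is a quadratic form in $x-x'$ whose coefficients are smooth in $(x,x')$ and Euclidean at $(0,0)$. The kernel of the map $\mu\mapsto R$, including the volume density, therefore has $x$-derivatives of order $i\le2$ bounded by
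$$C_n(|x|+|x'|)|x-x'|^{2-d-i}\le C_n(|x-x'|+Z)|x-x'|^{2-d-i}$$
for $x'\in\supp\mu$. Integrate against $\mu\le Q\alpha/(hZ)$, and for $i=2$ use $|x-x'|\ge Z/2$.
\end{proof}

\section{A one-sided criterion for global existence}

Theorem~\ref{known}(2) shows that $|m|$ can grow only where $E(f)$ is negative. Together with conservation of energy, this gives a quantitative form of Theorem~\ref{known}(3). We write $g_-=\max(-g,0)$.

\begin{theorem}\label{criterion}
Let $M$ be any compact contact manifold with an associated metric, and let $m$ be a solution as in Theorem~\ref{known} with $T<\infty$. Then there is a constant $C$ such that, for all $t<T$,
$$\int_0^t\lVert E(f)_-\rVert_{L^\infty}\,d\tau\ge\frac{2n+3}{(2n+1)(n+2)}\log\frac1{T-t}-C.$$
\end{theorem}

\begin{proof}
In this proof constants may depend on $M$ and $m_0$. Put
$$y(t)=(1+\lVert m_0\rVert_{L^\infty})\exp\Big((n+2)\int_0^t\lVert E(f)_-\rVert_{L^\infty}\,d\tau\Big).$$
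Then $\lVert m(t)\rVert_{L^\infty}\le y(t)$, and $\lVert\Delta f\rVert_{L^\infty}\le2y$ by the maximum principle. On a ball of radius $\ell\le\ell_0(M)$, apply the interior gradient estimate to $f$ minus its mean. With the Poincar\'e inequality this gives
$$\lVert\nabla f\rVert_{L^\infty}\le C\big(\ell y+\ell^{-d/2}\lVert f\rVert_{H^1}\big).$$
The choice $\ell=\ell_0y^{-2/(d+2)}$ yields $\lVert E(f)\rVert_{L^\infty}\le Cy^{d/(d+2)}$. By Theorem~\ref{known}(3), the nondecreasing function $y$ must tend to infinity as $t\to T$. It also satisfies $y'\le Cy^{1+d/(d+2)}$. Integrating from $t$ to $T$ gives $y(t)^{-d/(d+2)}\le C(T-t)$, which is the assertion.
\end{proof}

\section{Blowup with nonnegative momentum}

\begin{theorem}\label{blowup}
For every integer $K\ge1$ there is an $n_0$ such that, for each $n\ge n_0$, equation \eqref{main} on the round sphere $S^{2n+1}$ has a solution
$$m\in C\big([0,1);H^{n+K}\cap C^K\big),\qquad m\ge0,$$
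which cannot be continued to $t=1$. More precisely, there are a Lipschitz particle path $\zeta(t)$ and a constant $C$ such that
$$\frac1{C(1-t)}\le-E(f)\big(t,\zeta(t)\big)\le\lVert\nabla f(t)\rVert_{L^\infty}\le\frac C{1-t}\qquad(0\le t<1).$$
The function $m(t)$ is smooth away from $\zeta(t)$. Outside a ball of any fixed radius about $\zeta(t)$, each of its spatial derivatives is bounded uniformly in $t$.
\end{theorem}

This is the solution of Theorem~\ref{known} with $s=n+K+1$. We will construct a solution of \eqref{scaled} that is singular at $t=0$ and regular for $t>0$, and then apply \eqref{reverse}.

\subsection{The layers}

Fix a smooth nondecreasing function $\Theta$ which is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Fix also a smooth function $0\le\chi\le1$, supported in $[1,2]$ and equal to $1$ on $[\frac54,\frac74]$. There are three parameters, chosen in this order: a large number $a$, a large dimension $n$, and a small length $L$. Set
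$$h=n^{-1/5},\qquad A_k=a^{k+1},\qquad L_k=La^{-3k},\qquad t_k=a^{-k}.$$
For a given $N$, let $m$ be the smooth solution of \eqref{scaled} with initial value $\sum_{k=0}^Nm_k(0)$, where
$$m_k(0)=\frac{A_k}{hL_k}\,\Theta'\Big(\frac{z-L_k}{hL_k}\Big)\,\chi\Big(\frac{|w|}{\sqrt nL_k}\Big).$$
Let $m_k$ solve the linear equation $\partial_tm_k+b^{-1}\Sop f(m_k)+m_kE(f)=0$, and put $f_k=(1-\Delta)^{-1}m_k$. Then $m_k\ge0$, each $m_k$ is radial in $w$, and $m=\sum m_k$.

The particle starting at $x=0$ stays on the axis. We measure $z$ from its current position, which is harmless because translation in $z$ is an isometry. By Proposition~\ref{reduction}, each $m_k$ then satisfies $\frac d{dt}m_k=-f_zm_k$ along the curves
$$b\dot z=f-f(0)-\tfrac12w\cdot\nabla_wf,\qquad b\dot w=\tfrac12f_z\,w.$$

To first order, the layers with $j<k$ dilate the $k$th layer and reduce its amplitude. To remove this effect, define
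\begin{gather*}
\lambda_j(t)=\partial_zf_j(t,0),\qquad\psi_k(t)=\sum_{j<k}\int_0^t\lambda_j\,d\tau,\qquad\gamma_k=e^{\psi_k/b},\\
Z_k=L_k\gamma_k,\qquad W_k=L_k\gamma_k^{1/2},\qquad\alpha_k=A_k\gamma_ke^{-\psi_k},\qquad\beta_k=A_ke^{-\psi_k/2}.
\end{gather*}
Write $m_k$ in the form \eqref{layer} with parameters $\alpha_k,Z_k,W_k$ and profile $q_k(t,\xi,r)$. Let
$$\tilde f_k=\sum_{j<k}\big(f_j-f_j(0)-\lambda_jz\big)+\sum_{j\ge k}\big(f_j-f_j(0)\big).$$
Then $q_k(0)=\Theta'(\xi)\chi(r)$, and the chain rule gives
\begin{equation}\label{qeq}
\begin{gathered}
\partial_tq_k+V_k\cdot\nabla_{\xi,r}q_k+(\partial_z\tilde f_k)\,q_k=0,\\
V_k=\Big(\frac{\tilde f_k-\frac12w\cdot\nabla_w\tilde f_k}{bhZ_k},\ \frac{r\,\partial_z\tilde f_k}{2b}\Big).
\end{gathered}
\end{equation}

We compare $q_k$ with the solution of a model equation. The model drops the transport, treats the layer as infinitely thin, and keeps the actual field of the outer layers, namely
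$$g_k(t,r)=\sum_{j<k}\big(\partial_zf_j(t,Z_k,w)-\lambda_j\big),\qquad|w|=\sqrt nW_kr,\quad\tfrac12\le r\le3.$$
The model equation is
\begin{equation}\label{model}
\partial_t\bar q_k+(\alpha_k\Hop\bar q_k+g_k)\,\bar q_k=0,\qquad\bar q_k(0)=q_k(0).
\end{equation}
Its solution is $\bar q_k=\sigma_k\,\partial_\xi\Theta_k$, where
\begin{equation}\label{explicit}
\sigma_k=\chi e^{-\int_0^tg_k},\qquad\tau_k=\frac12\int_0^t\alpha_k\sigma_k,\qquad\Theta_k=\frac{\Theta}{\Theta+(1-\Theta)e^{\tau_k}}.
\end{equation}
Indeed $\Hop\bar q_k=\sigma_k(\frac12-\Theta_k)$, and \eqref{model} follows by differentiating the logistic equation $\partial_t\Theta_k=-\frac12\alpha_k\sigma_k\Theta_k(1-\Theta_k)$ in $\xi$. Note that $\int\bar q_k\,d\xi=\sigma_k$ and $\supp\bar q_k\subset[-1,1]\times[1,2]$.

\subsection{Estimates uniform in the number of layers}

In this subsection $C$ and $c$ are absolute constants, and $C_a$ depends only on $a$.

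\begin{proposition}\label{bootstrap}
There are absolute constants $c_0,a_0>0$ with the following property. If $a\ge a_0$, $n\ge n_0(a)$, and $L\le L_*(a,n)$, then for every $N$ the solution exists on $[0,1]$. For all $k\le N$ and $t\le1$ it satisfies
\begin{align}
&\supp q_k\subset\Bx,&&\lVert q_k-\bar q_k\rVert_{L^\infty}\le\tfrac1{100},\label{B12}\\
&\int_0^t\lVert g_k\rVert_{C^1}\,d\tau\le1,&&\int_0^t\big(\beta_k+|\lambda_k|\big)\,d\tau\le a^2.\label{B34}
\end{align}
Moreover $\lambda_k\ge0$ on $[0,1]$, and $\lambda_k\ge c_0A_k$ on $[0,t_k]$.
\end{proposition}

\begin{proof}
The conditions \eqref{B12} and \eqref{B34} hold with room to spare at $t=0$. We suppose that they hold on an interval $[0,T']$ with $T'\le1$, and show that each is strictly improved there. All times below are restricted to $[0,T']$. It will be seen that these conditions keep $m$, and hence $E(f)$, bounded for fixed $N$. The proposition therefore follows by continuity and Theorem~\ref{known}(3).

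\emph{Geometry.} By \eqref{B34} we have $|\psi_{k+1}-\psi_k|\le a^2$. If $n$ is so large that $e^{a^2/b}\le2$, then
\begin{equation}\label{separation}
\frac{Z_k}{Z_j},\ \frac{W_k}{W_j}\le(2a^{-3})^{k-j}\quad(j<k),\qquad Z_0=W_0=L.
\end{equation}
For small $L$ all the supports thus lie in $\{|x|\le\delta_n,\ z>0\}$, and Lemma~\ref{curved} gives $\lambda_k\ge0$. It follows that
\begin{equation}\label{order}
\psi_k\ge0,\qquad L_k\le W_k\le Z_k,\qquad\alpha_k\le\alpha_k\gamma_k^2\le\beta_k\le A_k.
\end{equation}
By \eqref{explicit} and \eqref{B34}, we have $\lVert\bar q_k\rVert_{C^1}\le C_a$ and $e^{-1}\chi\le\sigma_k\le e\chi$. By \eqref{B12}, then, $q_k\le C_a$ and $\int q_k\,d\xi\le3$, with $\int q_k\,d\xi\ge\frac14$ on $[\frac54,\frac74]$. So every $m_k$ is a layer with $Q=C_a$.

Write $f_j=F_j+R_j$ as in Lemma~\ref{curved}. Since $Z_j\le2^{-j}L$, we can take $L$ so small that in $|x|\le\delta_n$,
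\begin{equation}\label{remainder}
\frac{|R_j|}{Z_j}+|\nabla R_j|\le\frac{2^{-j}\alpha_j}n,\qquad|\nabla^2R_j|\le\frac{\alpha_j}{nZ_j}\ \text{ for }z\le Z_j/4.
\end{equation}

\emph{Amplitudes.} Lemma~\ref{flat}(ii) and \eqref{remainder} give $\lambda_k\le4\alpha_k\le4A_k$. For $t\le t_k$ we therefore have $\psi_k\le8a^kt\le8$. Hence $\gamma_k\le2$ and $\alpha_k\ge e^{-8}A_k$ on this interval. Lemma~\ref{flat}(iii) and \eqref{remainder} now give $\lambda_k\ge c_0A_k$ on $[0,t_k]$, with $c_0$ absolute. Since $A_jt_j=a$, we obtain
\begin{equation}\label{damping}
\psi_k(t)\ge c_0a(k-i)\qquad\text{for }t\ge t_i.
\end{equation}
For $k\ge1$ we also have $\psi_k(t)\ge c_0A_{k-1}t$ when $t\le t_{k-1}$. Splitting the integral at the times $t_i$, we find
$$\int\beta_k\,dt\le\frac{2a}{c_0}+\sum_{i=1}^{k-1}A_kt_{i-1}e^{-c_0a(k-i)/2}\le\frac{2a}{c_0}+a^2\sum_{l\ge1}\big(ae^{-c_0a/2}\big)^l\le Ca$$
for large $a$. For $k=0$ the integral is at most $a$. As $\lambda_k\le4\beta_k$, this improves the second condition in \eqref{B34}.

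From now on put
\begin{equation}\label{omega}
\omega_k=\sum_j2^{-|j-k|}\beta_j,\qquad\text{so that}\qquad\int\omega_k\,dt\le3a^2.
\end{equation}

\emph{Outer layers.} Let $j<k$, and consider the region $|z|\le2Z_k$, $|w|\le3\sqrt nW_k$. It contains the origin and the points with $(\xi,r)\in\Bx$, and it lies in $\{z\le Z_j/4\}$. Lemma~\ref{flat}(ii) and \eqref{remainder} show that in this region
\begin{equation}\label{outer1}
|\partial_z^2f_j|+\sqrt n\,|\nabla_w\partial_zf_j|\le\frac{C\alpha_j}{Z_j},\qquad|\nabla_wf_j|\le\frac{C\alpha_j|w|}{nZ_j}.
\end{equation}
For the last bound we used that $\nabla_wR_j$ vanishes on the axis. Integrating from the origin, and recalling that $\partial_r=\sqrt nW_k\partial_{|w|}$, we get
\begin{equation}\label{outer2}
|\partial_zf_j-\lambda_j|+|\partial_r\partial_zf_j|+\frac{|f_j-f_j(0)-\lambda_jz|+|w||\nabla_wf_j|}{Z_k}\le C\alpha_j\frac{Z_k}{Z_j}.
\end{equation}
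In particular $|g_k|\le C\omega_k$, and by \eqref{separation},
$$\int\lVert g_k\rVert_{C^1}\,dt\le Ca^2\sum_{l\ge1}(2a^{-3})^l\le C/a.$$
This improves the first condition in \eqref{B34}.

\emph{Inner layers.} Let $j>k$. At a point of the $k$th layer with $(\xi,r)\in\Bx$, we have $6\sqrt nW_j/|w|\le12W_j/W_k\le2^{k-j}$. Lemma~\ref{flat}(iv) and \eqref{remainder} give
\begin{equation}\label{inner}
|\nabla f_j|\le2^{k-j+1}\alpha_j/n
\end{equation}
at such points. Also, for every $j$, Lemma~\ref{flat}(i) and \eqref{remainder} give
\begin{equation}\label{crude}
Z_j^{-1}|f_j|+|\nabla f_j|\le C_a\alpha_j/h\qquad\text{in }|x|\le\delta_n.
\end{equation}

\emph{Comparison with the model.} Put $e_k=q_k-\bar q_k$. We estimate $\partial_z\tilde f_k$ on $\Bx$ in three parts.
\begin{itemize}
\item The terms with $j<k$ differ from $g_k$ by at most $Ch\omega_k$. This follows from \eqref{outer1}, since $|z-Z_k|\le2hZ_k$.
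\item The term with $j=k$ differs from $\alpha_k\Hop\bar q_k$ by at most
$$\alpha_k\big(2\lVert e_k\rVert_{L^\infty}+C_ah^{1/2}\gamma_k^{1/4}+n^{-1}\big),$$
by Lemma~\ref{flat}(v) and \eqref{remainder}.
\item The terms with $j>k$ total at most $2\omega_k/n$, by \eqref{inner}.
\end{itemize}
Since $h^{1/2}=n^{-1/10}$, we conclude using \eqref{order} that on $\Bx$,
\begin{equation}\label{consistent}
|\partial_z\tilde f_k-\alpha_k\Hop\bar q_k-g_k|\le C_a\omega_k\big(\lVert e_k\rVert_{L^\infty}+n^{-1/10}\big),\qquad|\partial_z\tilde f_k|\le C_a\omega_k.
\end{equation}
Next, \eqref{outer2}, \eqref{inner}, and \eqref{crude} give $|\tilde f_k|+|w||\nabla_w\tilde f_k|\le C_ah^{-1}\sqrt n\,Z_k\omega_k$ on $\Bx$. The factor $1/b$ in \eqref{qeq} therefore makes the transport small:
\begin{equation}\label{slow}
|V_k|\le C_ah^{-2}n^{-1/2}\omega_k=C_an^{-1/10}\omega_k\qquad\text{on }\Bx.
\end{equation}

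For large $n$, by \eqref{omega}, a characteristic of $V_k$ moves a total distance of at most $\frac18$ while it is in $\Bx$. Hence $q_k$ is supported in $\Bx'=[-\frac98,\frac98]\times[\frac78,\frac{17}8]$, which improves the first condition in \eqref{B12}. For the same reason, every backward characteristic from $\Bx'$ stays in $\Bx$. Subtracting \eqref{model} from \eqref{qeq} gives
$$(\partial_t+V_k\cdot\nabla)e_k=-(\partial_z\tilde f_k)e_k-\big(\partial_z\tilde f_k-\alpha_k\Hop\bar q_k-g_k\big)\bar q_k-V_k\cdot\nabla\bar q_k.$$
Now $e_k$ vanishes outside $\Bx'$ and at $t=0$. Integrating along characteristics, and using \eqref{consistent} and \eqref{slow}, we obtain
$$\lVert e_k(t)\rVert_{L^\infty}\le C_a\int_0^t\omega_k\big(\lVert e_k\rVert_{L^\infty}+n^{-1/10}\big)\,d\tau.$$
Gronwall's inequality and \eqref{omega} give $\lVert e_k\rVert_{L^\infty}\le C_an^{-1/10}$. For large $n$ this improves the remaining condition.
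\end{proof}

\subsection{Higher derivatives}

Now fix $a$, $n$, and $L$ as in Proposition~\ref{bootstrap}. From here on, constants may depend on these three parameters, but never on $k$, $N$, or $t$.

\begin{proposition}\label{smooth}
For each $l$ there is a constant $C_l$ such that $\lVert q_k(t)\rVert_{C^l}\le C_l$ for all $k\le N$ and $0\le t\le1$.
\end{proposition}

\begin{proof}
Use the variables $y=(y_0,y')=(z/Z_k,w/W_k)$, and put $\hat f=\tilde f_k/Z_k$. Then $q_k$ is supported in a fixed compact subset of $U=\{\frac12<y_0<2,\ |y'|<4\sqrt n\}$, and \eqref{qeq} becomes
\begin{equation}\label{yeq}
\partial_tq_k+b^{-1}\big(\hat f-\tfrac12y'\cdot\nabla_{y'}\hat f\big)\partial_{y_0}q_k+\tfrac1{2b}\hat f_{y_0}\,y'\cdot\nabla_{y'}q_k+\hat f_{y_0}q_k=0.
\end{equation}
We claim that on $U$ the functions $\hat f$ and $\nabla\hat f$ are bounded and log-Lipschitz with constants $C\omega_k$, and that for $l\ge0$ and $0<\nu<1$,
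\begin{equation}\label{schauder}
\lVert\hat f\rVert_{C^{l+2,\nu}(U)}\le C_{l,\nu}\,\omega_k\big(1+\lVert q_k\rVert_{C^{l,\nu}}\big).
\end{equation}

Since $\lVert m_j\rVert_{L^1}\le C\alpha_jZ_j^{2n}$, the standard bounds on the Green function give
$$|\nabla^if_j(x)|\le C_i\alpha_jZ_j^{2n}\dist(x,\supp m_j)^{1-2n-i}.$$
For $j<k$ this distance is at least $cZ_j$ in $\{z\le2Z_k\}$, and we apply Taylor's formula at the origin. For $j>k$ it is at least $cZ_k$ on $U$, and we bound $f_j(0)$ by \eqref{crude}. In both cases the $j$th term of $\hat f$ has $C^i(U)$ norm at most $C_i2^{-|j-k|}\alpha_j$, for every $i$.

It remains to treat $j=k$. The momentum $m_k$ is bounded by $C\alpha_k/Z_k$ and supported in a ball of radius $CZ_k$. The usual potential estimate gives
$$|\nabla f_k(x)-\nabla f_k(x')|\le C\alpha_k\frac{|x-x'|}{Z_k}\log\Big(e+\frac{Z_k}{|x-x'|}\Big).$$
Since $|x-x'|\le Z_k|y-y'|$, this and \eqref{crude} give the log-Lipschitz bound.

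For \eqref{schauder} we use the fact that $\partial_z$ commutes with $\Delta$. For $i\le l$, the function $(Z_k\partial_z)^if_k$ is the potential of $(Z_k\partial_z)^im_k$, so it is bounded by $CZ_k\alpha_k\lVert q_k\rVert_{C^i}$. Apply the interior Schauder estimates~\cite[Chapter 6]{GT} on balls of radius $W_k\le Z_k$. They bound the $C^{l-i+2,\nu}$ norm of this function, in the variables $x/W_k$, by $CZ_k\alpha_k\lVert q_k\rVert_{C^{l,\nu}}$. To reach the $C^{l+2,\nu}$ norm in the variables $y$, we need only convert at most two further $z$-derivatives and one H\"older quotient. Each costs at most a factor $CZ_k/W_k=C\gamma_k^{1/2}$. As $\alpha_k\gamma_k^{3/2}\le\beta_k$, the claim follows.

Multiply the coefficients of \eqref{yeq} by a fixed cutoff in $U$ which is $1$ near the support of $q_k$. This does not change the equation for $q_k$. Let $X_t$ be the flow of the resulting velocity field, and let $H$ be the zeroth-order coefficient. Then
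$$q_k(t)\circ X_t=q_k(0)\exp\Big(-\int_0^tH\circ X_\tau\,d\tau\Big).$$
By \eqref{omega} and the log-Lipschitz bound, $X_t$ and $X_t^{-1}$ are uniformly H\"older continuous~\cite[Chapter 8]{MB}. Hence $q_k$ is uniformly bounded in $C^{0,\nu}$ for some $\nu\in(0,1)$.

Suppose that $q_k$ is uniformly bounded in $C^{l,\nu}$. Then \eqref{schauder} bounds the coefficients in $L^1([0,1];C^{l+1,\nu})$. It follows that $X_t$, $X_t^{-1}$, and $q_k$ are uniformly bounded in $C^{l+1,\nu}$. Induction on $l$ finishes the proof.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{blowup}]
Given $K$, choose $a\ge a_0$ so large that
\begin{equation}\label{choice}
e^{c_0a}\ge2a^{3K+7}.
\end{equation}
This is possible because $c_0$ is absolute. Then take any $n\ge n_0(a)$, and take $L$ as in Proposition~\ref{bootstrap}.

By Proposition~\ref{smooth}, the derivatives of $m_k$ of order $l$ are bounded by $C_lA_ke^{-\psi_k}L_k^{-1}W_k^{-l}$. The support of $m_k$ has volume at most $CW_k^{2n}$. Since $L_k\le W_k\le1$, we get
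$$\lVert m_k\rVert_{C^{K+1}}+\lVert m_k\rVert_{H^{n+K+1}}\le CA_kL_k^{-K-2}e^{-\psi_k}\le Ca^{(3K+7)k}e^{-\psi_k}.$$
For $t\ge t_i$, the right side is at most $Ce^{c_0ai}2^{-k}$, by \eqref{damping} and \eqref{choice}. Thus on each interval $[t_i,1]$ the solutions are bounded in $H^{n+K+1}\cap C^{K+1}$, independently of $N$.

Return to the fixed coordinates on the sphere. Equation \eqref{scaled} bounds $m_t$ in $H^{n+K}\cap C^K$ on the same intervals. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([t_i,1];H^{n+K}\cap C^K)$ for every $i$ as $N\to\infty$. The limit is a nonnegative solution of \eqref{scaled} on $(0,1]$. By \eqref{crude} and \eqref{separation}, the particle that we used as origin has speed at most $C\sum A_kZ_k\le C$. Along a further subsequence its paths therefore converge uniformly to a Lipschitz particle path of the limit.

Let $t_{k+1}<t\le t_k$ and $N\ge k$. At the distinguished particle we have
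$$E(f)=\sum_j\lambda_j\ge c_0A_k=\frac{c_0}{t_{k+1}}\ge\frac{c_0}t.$$
On the whole sphere, $|\nabla f_j|\le CZ_j\lVert m_j\rVert_{L^\infty}\le C\beta_j$. Hence by \eqref{damping} and \eqref{choice},
$$\lVert\nabla f\rVert_{L^\infty}\le C\sum_{j\le k+1}A_j+C\sum_{j>k+1}A_je^{-c_0a(j-k-1)/2}\le CA_{k+1}\le\frac Ct.$$
Both inequalities pass to the limit.

Finally, the $k$th layer stays within distance $C2^{-k}$ of the distinguished particle. For fixed $k$, each of its derivatives is bounded uniformly in $N$ and $t$. Outside any fixed ball about the particle only boundedly many layers are present, so each derivative of the limit is bounded there, uniformly for $0<t\le1$.

The function $f^*$ of \eqref{reverse} now has all the stated properties. It cannot be continued to $t=1$, because $\lVert E(f^*)\rVert_{L^\infty}$ is unbounded.
\end{proof}

\section{Consequences and remaining questions}

For the solution of Theorem~\ref{blowup}, the integral $\int_0^t\lVert E(f)\rVert_{L^\infty}\,d\tau$ grows no faster than a multiple of $\log\frac1{1-t}$. Theorem~\ref{criterion} is therefore optimal apart from the value of its constant. Also, in these dimensions the hypothesis of Theorem~\ref{known}(3) cannot be relaxed from integrability of $\lVert E(f)\rVert_{L^\infty}$ to a weak $L^1$ bound in time, even when $m\ge0$.

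The example has a consequence for smooth solutions as well. On the circle, $\int m_0$ alone bounds $E(f)$ for all time when $m_0\ge0$. In high dimensions even the $C^K$ norm gives no such bound.

\begin{corollary}\label{noapriori}
Let $K$ and $n$ be as in Theorem~\ref{blowup}. There are smooth, strictly positive functions $m_0^{(i)}$ on $S^{2n+1}$, bounded in $H^{n+K}\cap C^K$, whose solutions $f^{(i)}$ and existence times $T_i$ satisfy
$$\sup_{0\le t<\min(1,T_i)}\lVert E(f^{(i)})(t)\rVert_{L^\infty}\longrightarrow\infty\qquad\text{as }i\to\infty.$$
\end{corollary}

\begin{proof}
Let $m_0$ be the initial value in Theorem~\ref{blowup}, and put $m_0^{(i)}=e^{\Delta/i}m_0$. These functions are smooth, positive, and bounded in $C^K$, and they converge to $m_0$ in $H^{n+K}$. Fix $t<1$. By Theorem~\ref{known}(1), we have $T_i>t$ for large $i$, and $\Lambda^{(i)}(t)\to\Lambda(t)$ uniformly. The supremum in the statement is at least $\lVert\Lambda^{(i)}(t)\rVert_{L^\infty}$. Since $\Lambda(t,\zeta(0))\le-C^{-1}\log\frac1{1-t}$ and $t<1$ is arbitrary, the result follows.
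\end{proof}

The strongest statement one could hope for is blowup from smooth positive momentum in every dimension $2n+1\ge3$, and we have not proved it. Condition \eqref{choice} makes $a$ grow with $K$, and \eqref{slow} is useful only when $n$ is large in terms of $a$. The argument therefore gives neither $K=\infty$ in a fixed dimension nor a result for $n=1$. Those cases remain open, as does that of strictly positive momentum.

\end{document}
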